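\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{thmA}{Theorem~\ref{thm:general}}
\newtheorem*{thmB}{Theorems~\ref{thm:upper} and~\ref{thm:lower}}
\newtheorem*{thmC}{Theorem~\ref{thm:S}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\aa}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\hh}{\mathbf h}
\newcommand{\pp}{\mathbf p}
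\newcommand{\bt}{\mathbf t}
\newcommand{\ww}{\mathbf w}
\newcommand{\CC}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\renewcommand{\O}{\mathcal O}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}

\title{Sharp Bounds on the Minimal Elements of Multigraded Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D45, 14M25}

\begin{document}
\maketitle

\section{Introduction}

On projective space, the Castelnuovo--Mumford regularity of a module is an integer that can be read from the degrees in its minimal free resolution. Maclagan and Smith \cite{MS04} extended regularity to modules over the total coordinate ring $S$ of a toric variety $X$, which in this paper is smooth and projective. Their invariant is a subset $\reg M\subseteq\Pic X$ that is stable under adding nef classes.

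Bruce, Cranton Heller, and Sayrafi \cite{BCS22} proved that the regularity of a finitely generated faithful module is determined by finitely many minimal elements, for the order defined by $\Nef X$. They bound $\reg M$ from below and then apply Dickson's lemma, which does not say how far out the minimal elements lie. The case of $\P^n$ suggests that they stay near the degrees of a free resolution. This is far from true.

\begin{example}\label{ex:intro}
On $(\P^1)^6$, in characteristic zero, there is a torsion-free module with a resolution
\[ 0\to S(-1,-\one)^{a}\to S(0,-\one)^{2a}\oplus S(-1,\mathbf 0)^{b}\to M\to 0, \]
where $\one=(1,1,1,1,1)$, $b=2430$, and $a\le 32b$, such that for $\dd\in\N^5$
\[ (0,\dd)\in\reg M \iff \frac1{2d_1+3}+\dots+\frac1{2d_5+3}<\frac16 \]
(Theorem~\ref{thm:egypt}). Every degree in the resolution lies in the unit cube, and $M$ is $(1,\one)$-regular. Yet $\reg M$ has over a million minimal elements, one of which is
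\[ (0,\ 2,\ 20,\ 902,\ 1631720,\ 5325028475402). \]
\end{example}

Thus a bound on the minimal elements has to involve the ranks in a resolution as well as the degrees. Fix a norm on $\Pic X$. We say that $M$ has a \emph{resolution of size $(\beta,\delta)$}, where $\beta,\delta\ge1$ are integers, if it has a graded free resolution of total rank at most $\beta$ whose generators have degrees of norm at most $\delta$. Constants implied by $O(\cdot)$ depend only on $X$. Our first result makes the finiteness theorem of \cite{BCS22} effective.

\begin{thmA}
Let $X$ have dimension $n$, and let $M$ be a faithful $S$-module with a resolution of size $(\beta,\delta)$. Every minimal element $\dd$ of $\reg M$ satisfies $\|\dd\|=O\big((\beta\delta^n)^{2^n}\big)$.
\end{thmA}

This follows from a bound in terms of local cohomology (Proposition~\ref{prop:walk}), whose exponent $2^n$ is optimal for every $n$ (Remark~\ref{rem:optimal}). The proof adapts Mumford's observation \cite[Lecture~14]{Mum66} that $h^1$ decreases strictly once a hyperplane section is regular. For $\Z$-graded modules that method gives the bounds of Brodmann, Matteotti, and Minh \cite{BMM00}. The difficulty here is that the degree must be increased without passing a prescribed regular degree in any direction.

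Earlier results produce some regular degrees, from Betti numbers \cite{MS04,BC17,BCS21} or from the Hilbert polynomial \cite{MS05}. Others test a single degree \cite{BCS21}, or find the limiting shape of regularity for powers of an ideal sheaf \cite{BCSS25}. None of these bounds the minimal elements that are incomparable to the known regular degrees, such as those in Example~\ref{ex:intro}.

\subsection{Products of Projective Spaces}
Our main result determines the exact order of growth in $\beta$ on every product of projective spaces.

\begin{thmB}
Let $X=\P^{n_1}\times\dots\times\P^{n_r}$ with $r\ge2$ and $1\le n_1\le\dots\le n_r$, and put
\[ \omega=(n_3+1)(n_4+1)\cdots(n_r+1). \]
If $M$ is faithful and has a resolution of size $(\beta,\delta)$, then every minimal element of $\reg M$ has norm $O(\beta^{\omega}\delta^{(n_2+1)\omega})$.

Conversely, in characteristic zero there is a constant $c>0$ with the following property. For all large $\beta$, some torsion-free module with a resolution of length one, of total rank at most $\beta$, and with all degrees in $\{0,1\}^r$, has a minimal element of norm at least $c\beta^{\omega}$.
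\end{thmB}

For fixed $\delta$ the worst case is therefore $\Theta(\beta^\omega)$. It is linear on a product of two projective spaces, and it is $\Theta(\beta^{2^{n-2}})$ on $(\P^1)^n$. In particular the exponent of $\beta$ in Theorem~\ref{thm:general} is within a factor of $4$ of the best one valid in dimension $n$. We do not claim that the exponents of $\delta$ are optimal.

The classical doubly exponential phenomena \cite{MM82,BM93} measure how far a resolution can be from a presentation. The one found here persists when the entire resolution is known and small, so it has no counterpart on $\P^n$. Our examples come from products of elliptic curves, which were also used to produce irrational asymptotic regularity in \cite{CEL01}. Their recursive design is in the spirit of Mayr and Meyer \cite{MM82}.

\subsection{The Total Coordinate Ring}
Maclagan and Smith \cite[Prob.~6.12]{MS04} asked for a combinatorial characterization of the toric varieties with $\Nef X\subseteq\reg S$, and the question is raised again in \cite[\S3]{BCS22}. The hyperplane sections used for Theorem~\ref{thm:general} answer it for smooth projective $X$.

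\begin{thmC}
We have $\Nef X\subseteq\reg S$ if and only if every intersection number $\cc_{j_1}\cdots\cc_{j_n}$ of minimal generators of the monoid $\Nef X$, repetitions allowed, is $0$ or $1$.
\end{thmC}

\subsection*{Outline}
Section~\ref{sec:notation} fixes notation and proves two lemmas on hyperplane sections and syzygies. Section~\ref{sec:S} treats $S$ itself, and Section~\ref{sec:general} treats faithful modules on an arbitrary $X$. Section~\ref{sec:upper} proves the upper bound on products of projective spaces, and Section~\ref{sec:lower} constructs the modules that attain it.

\section{Notation and Definitions}\label{sec:notation}

Let $X$ be a smooth projective toric variety of dimension $n\ge1$ over a field $\K$, with total coordinate ring $S$ and irrelevant ideal $B$. Modules are $\Pic(X)$-graded and finitely generated. Let $\CC=(\cc_1,\dots,\cc_r)$ be the minimal generators of the monoid $\Nef X$, and write $\dd\le\ee$ if $\ee-\dd$ is nef. The class $\hh=\sum\cc_j$ is ample. We use the maximum norm for a fixed basis of $\Pic X$, which on a product of projective spaces is the standard basis.

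On $\Z^r$, inequalities, minima, and maxima are taken coordinatewise. We write $\eps_j$ for the standard basis vectors, $\one=\sum\eps_j$, $|\lambda|=\sum\lambda_j$, and $\lambda\cdot\CC=\sum\lambda_j\cc_j$.

\begin{defn}[{\cite[Def.~1.1]{MS04}}]
A module $M$ is \emph{$\dd$-regular} if
\begin{enumerate}
\item $H^i_B(M)_\ee=0$ whenever $i\ge1$ and $\ee\ge\dd-u\cdot\CC$ for some $u\in\N^r$ with $|u|=i-1$, and
\item $H^0_B(M)_\ee=0$ whenever $\ee\ge\dd+\cc_j$ for some $j$.
\end{enumerate}
The set of such $\dd$ is $\reg M$. A coherent sheaf $\mathcal F$ is $\dd$-regular if $H^i(X,\mathcal F(\ee))=0$ whenever $i\ge1$ and $\ee\ge\dd-u\cdot\CC$ with $|u|=i$.
\end{defn}

Regularity is unchanged by field extension, so we may assume that $\K$ is infinite. Recall that $H^0_B(M)_\ee$ and $H^1_B(M)_\ee$ are the kernel and cokernel of $M_\ee\to H^0(\widetilde M(\ee))$, and that $H^{i+1}_B(M)_\ee=H^i(\widetilde M(\ee))$ for $i\ge1$. We have $H^0_B(S)=H^1_B(S)=0$. Applying Serre vanishing to a free resolution therefore gives $H^i_B(M)_{\ee+t\hh}=0$ for all $i$ and all $t\gg0$. The quotient $M/H^0_B(M)$ has the same higher local cohomology as $M$, so its regularity contains $\reg M$. We use the following outer bound.

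\begin{theorem}[{\cite[Cor.~4.6]{BCS22}}]\label{thm:outer}
If $M$ is faithful and is generated in degrees $\ge\bb$, then $\reg M\subseteq\bb+\Nef X$.
\end{theorem}

Let $N$ be a module with $H^0_B(N)=0$. Each $\cc_j$ is globally generated, so $B$ lies in the radical of $\langle S_{\cc_j}\rangle$, and a general $f_j\in S_{\cc_j}$ is a nonzerodivisor on $N$ \cite[Lem.~2.4, Prop.~3.1]{MS04}. Choose nonzerodivisors $f_j\in S_{\cc_j}$ and put
\[ T_j=H^0_B(N/f_jN),\qquad N_j=(N/f_jN)/T_j,\qquad \partial N=N_1\oplus\dots\oplus N_r. \]
Multiplication by $f_j$ gives a long exact sequence
\begin{equation}\label{eq:les}
0\to (T_j)_{\ee+\cc_j}\to H^1_B(N)_\ee\to H^1_B(N)_{\ee+\cc_j}\to H^1_B(N_j)_{\ee+\cc_j}\to H^2_B(N)_\ee\to\cdots.
\end{equation}
Since $H^0_B(\partial N)=0$ we may iterate, choosing new forms each time. The dimension of the support drops at every step, so $\partial^kN=0$ for $k>\dim\operatorname{Supp}\widetilde N$. The next lemma is a form of Mumford's induction; compare \cite[\S4]{MS04}.

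\begin{lemma}\label{lem:criterion}
Suppose $H^0_B(N)=0$. Then $N$ is $\dd$-regular if and only if $\partial N$ is $\dd$-regular and $H^1_B(N)_\dd=0$. Moreover, each of the following is equivalent to $\dd$-regularity:
\begin{enumerate}
\item[(a)] $H^i_B(N)_{\dd-u\cdot\CC}=0$ for all $i\ge1$ and all $u\in\N^r$ with $|u|=i-1$;
\item[(b)] $H^1_B(\partial^kN)_\dd=0$ for all $k\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:les}, both $\dd$-regularity and (a) pass from $N$ to $\partial N$.

Suppose that $\partial N$ is $\dd$-regular. Let $i\ge2$ and $\ee\ge\dd-u\cdot\CC$ with $|u|=i-1$, and choose $j$ with $u_j>0$. Then $H^{i-1}_B(\partial N)$ vanishes in all degrees $\ge\ee+\cc_j$. By \eqref{eq:les}, $H^i_B(N)_\ee$ injects into $H^i_B(N)_{\ee+\cc_j}$, and from there into $H^i_B(N)_{\ee+\cc_j+t\hh}$ for every $t\ge0$. Hence it is zero. For $i=1$, the maps $H^1_B(N)_\ee\to H^1_B(N)_{\ee+\cc_j}$ are surjective for all $\ee\ge\dd$, so vanishing in degree $\dd$ implies vanishing in all higher degrees.

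This proves the first statement. Regularity implies (a), which implies (b), and (b) implies regularity by descending induction on $k$.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $0\to T\to N'\to N\to0$ be exact, where $N$ is $\dd$-regular and $H^0_B(N)=0$. If $\ee\ge\dd+\cc_l$ and $N'_{\ee+\cc_l}=S_{\cc_l}N'_\ee$, then $T_{\ee+\cc_l}=S_{\cc_l}T_\ee$.
\end{lemma}
\begin{proof}
Let $H_\bullet(V;-)$ denote Koszul homology on a basis of $V=S_{\cc_l}$. By the exact sequence $H_1(V;N)\to H_0(V;T)\to H_0(V;N')$, it suffices to show that $H_1(V;N)_{\ee+\cc_l}=0$. Koszul homology is annihilated by $V$, so it is $B$-torsion. The spectral sequence for the local cohomology of the Koszul complex therefore filters $H_1(V;N)_{\ee+\cc_l}$ by subquotients of $\bigwedge^{i+1}V\otimes H^i_B(N)_{\ee-i\cc_l}$ for $i\ge0$. These vanish because $H^0_B(N)=0$ and $\ee-i\cc_l\ge\dd-(i-1)\cc_l$.
\end{proof}

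\section{Regularity of the Total Coordinate Ring}\label{sec:S}

The intersection numbers $\cc_{j_1}\cdots\cc_{j_n}$ are the normalized mixed volumes of the polytopes of the nef generators, so the following criterion is combinatorial. It says that the image of $X$ in $\prod_j\P(S_{\cc_j})$ is multiplicity-free in the sense of Brion \cite{Bri03}.

\begin{theorem}\label{thm:S}
We have $\Nef X\subseteq\reg S$ if and only if $\cc_{j_1}\cdots\cc_{j_n}\le1$ for all $j_1,\dots,j_n$.
\end{theorem}
\begin{proof}
The containment means that $0\in\reg S$. Adjoin algebraically independent coefficients for all the forms used to define the modules $\partial^kS$, and pass to an algebraic closure. Then $\partial^kS$ is a direct sum of modules $S/I_Z$, one for each sequence $j_1,\dots,j_k$. Here $I_Z$ is the $B$-saturated ideal of the intersection $Z$ of generic divisors of classes $\cc_{j_1},\dots,\cc_{j_k}$. By Lemma~\ref{lem:criterion}(b), $S$ is $0$-regular if and only if $h^0(\O_Z)\le1$ for all these $Z$. When $k=n$ we have $h^0(\O_Z)=\cc_{j_1}\cdots\cc_{j_n}$, so the condition is necessary.

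Conversely, assume the condition and let $Z\neq\varnothing$. Consider the incidence variety
\[ \{(x,f_1,\dots,f_k): f_1(x)=\dots=f_k(x)=0\}\subseteq X\times S_{\cc_{j_1}}\times\dots\times S_{\cc_{j_k}}. \]
It is a vector bundle over $X$, so it is integral, and $Z$ is a geometric generic fiber of its second projection. The components of $Z$ are therefore Galois conjugate. They have the same multiplicity and the same intersection numbers with the $\cc_j$. Since $\hh$ is ample, some product of $n-k$ generators has positive degree on one component, and hence on all of them. Its degree on $Z$ is at most $1$, so $Z$ is irreducible and generically reduced. As $Z$ is a local complete intersection, it is integral, and $h^0(\O_Z)=1$.
\end{proof}

\begin{example}
On the Hirzebruch surface $\mathcal H_t$ the two nef generators satisfy $\cc_1^2=0$, $\cc_1\cc_2=1$, and $\cc_2^2=t$. Hence $S$ is $0$-regular exactly when $t\le1$.
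\end{example}

\section{Regularity of Faithful Modules}\label{sec:general}

In this section we show that below every regular degree there is a regular degree of bounded size. Fix $\bb\in\Pic X$, and write $[\lambda]=\bb+\lambda\cdot\CC$ for $\lambda\in\N^r$. Every degree $\ge\bb$ has this form.

\begin{prop}\label{prop:walk}
Let $M\ne0$ satisfy $H^0_B(M)=0$, and let $p=\dim\operatorname{Supp}\widetilde M$. Put
\[ s=\max\{\dim H^i_B(M)_{\bb-u\cdot\CC} : i\ge1,\ u\in\N^r,\ |u|=i-1\}, \]
and let $g\in\N$ be such that
\begin{equation}\label{eq:gen}
M_{[\lambda+\eps_j]}=S_{\cc_j}M_{[\lambda]}\quad\text{whenever }\lambda_j\ge g.
\end{equation}
If $[\Lambda]\in\reg M$, then there is $\lambda\in\N^r$ with $\lambda\le\Lambda$, $[\lambda]\in\reg M$, and
\[ |\lambda|<\big((2r)^ps+r(g+1)+1\big)^{2^p}. \]
\end{prop}
\begin{proof}
Put $\sigma=(2r)^ps$ and $h_k(\lambda)=\dim H^1_B(\partial^kM)_{[\lambda]}$. By \eqref{eq:les}, applying $\partial$ multiplies the invariant $s$ by at most $2r$, so $h_k(0)\le\sigma$ for all $k$. The same sequence gives
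\begin{equation}\label{eq:step}
h_k(\lambda+\eps_j)\le h_k(\lambda)+h_{k+1}(\lambda+\eps_j).
\end{equation}
Each $\partial^kM$ is $[\Lambda]$-regular. It also satisfies \eqref{eq:gen}, being a direct sum of quotients of $M$.

\emph{The path.} We walk from $0$ by steps $\lambda\mapsto\lambda+\eps_j$, staying below $\Lambda$. First walk to $\min(\Lambda,g\one)$, where $\partial^{p+1}M=0$ is trivially regular. Then carry out stages $k=p,p-1,\dots,0$. Stage $k$ begins at a point $\mu$ such that $\partial N$ is $[\mu]$-regular, where $N=\partial^kM$. Walk to $\min(\Lambda,\mu+\one)$. After that, as long as $h_k$ is positive, take a step that lowers it. When $h_k$ reaches zero, $N$ is regular by Lemma~\ref{lem:criterion}, and the stage ends.

We must show that a lowering step exists. Suppose that there is none at $\lambda$, and let $J=\{j:\lambda_j<\Lambda_j\}$. For $j\in J$ we have $\lambda_j\ge g$ and $\lambda_j\ge\mu_j+1$. The map $H^1_B(N)_{[\lambda]}\to H^1_B(N)_{[\lambda+\eps_j]}$ in \eqref{eq:les} is surjective because $\partial N$ is $[\mu]$-regular. By assumption the dimension does not drop, so $(T_j)_{[\lambda+\eps_j]}=0$. Now apply Lemma~\ref{lem:koszul} to
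\[ 0\to T_j\to N/f_jN\to N_j\to0 \]
in the directions $l\in J$. It gives $(T_j)_{[\nu+\eps_j]}=0$ for all $j\in J$ and all $\nu\in\lambda+\N^J$. By \eqref{eq:les}, $H^1_B(N)_{[\lambda]}$ then injects into $H^1_B(N)_{[\Lambda]}=0$. Thus $h_k(\lambda)=0$, as required.

\emph{Its length.} Let $t_k$ be the number of steps taken by the end of stage $k$, and let $t_{p+1}\le rg$ be the number taken before stage $p$. Let $a_k$ be the maximum of $h_k$ along the whole path, so that $a_{p+1}=0$. Since $h_{k+1}$ vanishes after $t_{k+1}$ steps, \eqref{eq:step} and the construction give
\[ a_k\le\sigma+t_{k+1}a_{k+1},\qquad t_k\le t_{k+1}+r+a_k. \]
Hence $a_p,t_p\le w$, where $w=\sigma+r(g+1)$. If $a_{k+1},t_{k+1}\le v$ with $v\ge w$, then $a_k,t_k\le v^2+2v=(v+1)^2-1$. Therefore $t_0<(w+1)^{2^p}$.
\end{proof}

On a product of projective spaces, $g$ is controlled by the degrees of the generators. In general we need the following lemma. Its proof takes strands of a single resolution, as Kodiyalam \cite{Kod00} does for Rees algebras.

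\begin{lemma}\label{lem:strand}
For each $\aa\in\Pic X$ there is an integer $g=O(1+\|\aa\|)$ with the following property. For $\lambda\in\N^r$ in the range $\lambda_j\ge g$, we have $S_{\aa+\lambda\cdot\CC+\cc_j}=S_{\cc_j}S_{\aa+\lambda\cdot\CC}$, and $\dim S_{\aa+\lambda\cdot\CC}$ is a polynomial in $\lambda_j$ when the other coordinates are fixed.
\end{lemma}
\begin{proof}
Identify $\Pic X$ with $\Z^\rho$, and let $R=\Sym(\bigoplus_jS_{\cc_j})$ with its $\N^r$-grading. The monoid algebra
\[ A=\bigoplus_{\pp,\pp'\in\N^\rho,\ \lambda\in\N^r}S_{\pp-\pp'+\lambda\cdot\CC} \]
is finitely generated by Gordan's lemma. Its monomials with $\pp=\pp'=0$ are integral over $R$. Indeed, the polytope of $\lambda\cdot\CC$ is the Minkowski sum of the dilates by $\lambda_j$ of the polytopes of the $\cc_j$, so a power of such a monomial is a product of vertex monomials of degrees $\cc_j$. Hence $A$ is a finite module over a polynomial ring $R[y_1,\dots,y_m]$ in which every $y_i$ has nonzero $(\pp,\pp')$-degree.

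Fix a finite graded free resolution of this module. Take its strand in which $\pp$ and $\pp'$ are the positive and negative parts of $\aa$. This is a finite free resolution of the $R$-module $\bigoplus_\lambda S_{\aa+\lambda\cdot\CC}$. Only monomials in the $y_i$ with $O(\|\aa\|)$ factors contribute, so its generators have degrees at most $g\one$ with $g=O(1+\|\aa\|)$. Both claims follow.
\end{proof}

\begin{theorem}\label{thm:general}
If $M$ is faithful and has a resolution of size $(\beta,\delta)$, then every minimal element $\dd$ of $\reg M$ satisfies $\|\dd\|=O\big((\beta\delta^n)^{2^n}\big)$.
\end{theorem}
\begin{proof}
Take for $\bb$ a negative multiple of $\hh$, of norm $O(\delta)$, that lies below the degrees of the generators of $M$. By Theorem~\ref{thm:outer} we can write $\dd=[\Lambda]$. Apply Lemma~\ref{lem:strand} to the terms of the resolution. This gives $g=O(\delta)$ such that \eqref{eq:gen} holds and $\dim M_{[\nu]}$ is a polynomial in $\nu_j$ for $\nu_j\ge g$. The standard estimate $h^i(X,\O(\ee))=O((1+\|\ee\|)^n)$, applied to the same terms, gives $s=O(\beta\delta^n)$.

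Let $U=H^0_B(M)$. By Proposition~\ref{prop:walk}, $M/U$ is $[\lambda]$-regular for some $\lambda\le\Lambda$ with $|\lambda|=O((\beta\delta^n)^{2^n})$. Put $\mu=\min(\Lambda,\max(\lambda,g\one))$. We claim that $M$ is $[\mu]$-regular. Then $\dd=[\mu]$ by minimality, which proves the theorem.

Since $\mu\ge\lambda$, only the condition on $U$ needs checking. For $\nu\ge\mu$ the regularity of $M/U$ gives
\begin{equation}\label{eq:torsion}
\dim U_{[\nu]}=\dim M_{[\nu]}-\chi(\widetilde M([\nu])).
\end{equation}
Let $J=\{l:\mu_l<\Lambda_l\}$. For $l\in J$ we have $\mu_l\ge g$, so \eqref{eq:torsion} is a polynomial in $\nu_l$. Suppose $\nu\ge\mu+\eps_j$. Making all coordinates in $J$ large produces a point $\ge\Lambda+\eps_j$, where $U$ vanishes. Lowering these coordinates one at a time and using polynomiality, we get $U_{[\nu]}=0$.
\end{proof}

\section{Upper Bounds on Products of Projective Spaces}\label{sec:upper}

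In this section $X=\P^{n_1}\times\dots\times\P^{n_r}$ with $r\ge2$, so that $\Nef X=\N^r$ and $n=\sum n_j$.

\begin{theorem}\label{thm:upper}
Let $\omega$ and $\omega'$ be the products of the $r-2$ largest and the $r-1$ largest of the numbers $n_j+1$. If $M$ is faithful and has a resolution of size $(\beta,\delta)$, then every minimal element of $\reg M$ has norm $O(\beta^\omega\delta^{\omega'})$.
\end{theorem}

We fix the small coordinates of a regular degree and bound the others in terms of them, much as in Rackoff's bound for vector addition systems \cite{Rac78}. After twisting $M$ and doubling $\delta$, we may assume that its resolution $F$ is generated in degrees between $0$ and $\delta\one$.

Given $1\le k<r$, write $S=S'\otimes S''$, where $S'$ is the total coordinate ring of the first $k$ factors and $B'$ is its irrelevant ideal. We split degrees accordingly, as in $\aa=(\aa',\aa'')$. See \cite{CH22} for related comparisons of local cohomology.

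\begin{lemma}\label{lem:push}
For each $\ww\in\Z^k$ there is a complex $G$ of graded free $S''$-modules such that
\[ H^i(G)_\bt\cong H^i_B(M)_{(\ww,\bt)}\quad\text{for all $i$ and all $\bt\ge\delta\one$}. \]
It is generated in degrees between $0$ and $\delta\one$, has $G^i=0$ for $i>n+1$, and has total rank $O\big(\beta\prod_{j\le k}(|w_j|+\delta)^{n_j}\big)$.
\end{lemma}
\begin{proof}
The natural map $R\Gamma_{B'}(M)\to R\Gamma_B(M)$ is a quasi-isomorphism in degree $(\ww,\bt)$ for $\bt\ge\delta\one$. Indeed, this holds for each summand $S(-\aa)$ of $F$ by the K\"unneth formula, because $\bt-\aa''\ge0$.

Let $\check C$ be the \v Cech complex computing $H^\bullet_{B'}(S')$, and let $G_0$ be the part of $\check C\otimes_{S'}F$ of $S'$-degree $\ww$. It is a bounded complex of graded free $S''$-modules, possibly of infinite rank, generated in degrees between $0$ and $\delta\one$. Its cohomology is $H^\bullet_{B'}(M)_{(\ww,*)}$. By the graded Nakayama lemma, $G_0$ is the direct sum of a contractible complex and a minimal complex $G$, and $G\otimes\K$ is the cohomology of $G_0\otimes_{S''}\K$.

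The latter complex is filtered by copies of $\check C_{\ww-\aa'}$, one for each summand $S(-\aa)$ of $F_i$, shifted $i$ places to the left. The cohomology of $\check C_{\ww-\aa'}$ lies in cohomological degrees at most $n+1$ and has dimension $O(\prod_{j\le k}(|w_j|+\delta)^{n_j})$.
\end{proof}

The next bound is linear in the rank, which is what makes the final exponent exact. The use of minors to bound regularity goes back to \cite{GLP83}.

\begin{lemma}\label{lem:minors}
Let $G$ be a complex of graded free $S''$-modules of total rank at most $R\ge1$, generated in degrees between $0$ and $\delta\one$, with $G^p=0$ for $p>n+1$. Let $i\ge1$, and suppose that $\widetilde G$ is exact at $\widetilde G^p$ for all $p\ge i$. Then $H^i(G)_\bt=0$ for $\bt\ge(\delta+(n+1)^2R\delta)\one$.
\end{lemma}
\begin{proof}
Put $D=R\delta$. We show by descending induction on $p$, for $i\le p\le n+1$, that $H^p(G)_\bt=0$ whenever
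\[ \bt\ge\big(\delta+(n+2-p)(n+1)D\big)\one. \]

The complex $\widetilde G$ is locally split from position $p$ on. Hence $\widetilde G^{p-1}\to\widetilde G^p$ has constant rank $\rho$, and its $\rho\times\rho$ minors have no common zero. They have degrees at most $D\one$. Every cycle in $G^p$ is a boundary over the fraction field, so by Cramer's rule these minors annihilate $H^p(G)$. Taking general combinations of their multiples, we find forms $f_0,\dots,f_n$ of degree $D\one$ that annihilate $H^p(G)$ and have no common zero.

Tensor $G$ with the Koszul complex on $f_0,\dots,f_n$. After sheafifying and twisting by $\bt$, we obtain a bounded exact complex of sums of nef line bundles. Its complex of global sections is therefore exact. So we have a spectral sequence
\[ E_1^{-a,b}=\textstyle\bigwedge^a\K^{n+1}\otimes H^b(G)_{\bt-aD\one}\Longrightarrow0. \]
No nonzero differential leaves $E_1^{0,p}=H^p(G)_\bt$. The differential entering it on page $1$ is zero by the choice of the $f_j$. The one entering it on page $a$, for $2\le a\le n+1$, comes from $H^{p+a-1}(G)_{\bt-aD\one}$, which is zero by induction. Hence $H^p(G)_\bt=0$.
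\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\dd$ be a minimal element. By Theorem~\ref{thm:outer} we have $\dd\ge0$. Reorder the factors so that $d_1\le\dots\le d_r$. All local cohomology of $F$, and hence of $M$, vanishes in degrees $\ge\delta\one$. Thus $(\delta+n)\one\in\reg M$, and minimality gives $d_1\le\delta+n$.

For $1\le k<r$ put $D_k=\beta\delta\prod_{j\le k}(d_j+\delta)^{n_j}$, and write $\dd=(\dd',\dd'')$. We claim that $(\dd',\kappa D_k\one)\in\reg M$ for an integer $\kappa>n$ depending only on $X$.

Let $1\le i\le n+1$, and let $u=(u',u'')\in\N^r$ have $|u|=i-1$. Apply Lemma~\ref{lem:push} with $\ww=\dd'-u'$. The resulting complex $G$ has total rank $O(D_k/\delta)$. Since $M$ is $\dd$-regular, $H^p(G)_\bt=0$ for all $p\ge i$ and $\bt\gg0$. Lemma~\ref{lem:minors} therefore shows that $H^i_B(M)$ vanishes in degree $(\dd',\kappa D_k\one)-u$ once $\kappa$ is large. By Lemma~\ref{lem:criterion}(a), $M/H^0_B(M)$ is $(\dd',\kappa D_k\one)$-regular.

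Now fix $\ww\ge\dd'$. For $\bt\ge\kappa D_k\one$, the dimension of $H^0_B(M)_{(\ww,\bt)}$ is $\dim M_{(\ww,\bt)}-\chi(\widetilde M(\ww,\bt))$, which is a polynomial in $\bt$. It vanishes for $\bt\ge\dd''+\one$, so it vanishes identically. This proves the claim.

By minimality, $d_{k+1}\le\kappa D_k$. Hence $D_{k+1}=O(D_k^{n_{k+1}+1})$ for $k+1<r$, while $D_1=O(\beta\delta^{n_1+1})$. We conclude that
\[ d_r=O(D_{r-1})=O\Big((\beta\delta^{n_1+1})^{(n_2+1)\cdots(n_{r-1}+1)}\Big). \]
For every ordering of the factors this is $O(\beta^\omega\delta^{\omega'})$.
\end{proof}

\section{Lower Bounds on Products of Projective Spaces}\label{sec:lower}

Throughout this section $\K$ has characteristic zero. It is convenient to number the factors as $X=\P^{n_0}\times P$, where $P=\P^{n_1}\times\dots\times\P^{n_m}$ and $m\ge1$.

\begin{theorem}\label{thm:lower}
Let $\omega=(n_1+1)\cdots(n_{m-1}+1)$. For all large $q$ there is a torsion-free module $M$ with a resolution of length one, of total rank $O(q)$, and with degrees in $\{0,1\}^{m+1}$, such that $\reg M$ has a minimal element of norm at least $q^\omega/3$.
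\end{theorem}

Placing the two smallest factors first and last gives the statement in the introduction. We first reduce the theorem to a question about a map of sheaves on $P$.

\subsection{From Maps of Sheaves to Modules}

\begin{prop}\label{prop:realize}
Let $\cA\to\cB$ be a map of $0$-regular coherent sheaves on $P$ with $\cB\neq0$, and put
\[ Q_\dd=\coker\big(H^0(\cA(\dd))\to H^0(\cB(\dd))\big). \]
Let $b=h^0(\cB)$. There is a torsion-free $S$-module $M\neq0$ with a resolution
\[ 0\to S(-1,-\one)^a\to S(0,-\one)^{(n_0+1)a}\oplus S(-1,\mathbf 0)^b\to M\to0, \]
where $a\le b\prod_{j\ge1}(n_j+1)$, such that for $\dd\ge\one$ we have $(0,\dd)\in\reg M$ if and only if $Q_\dd=0$.
\end{prop}
\begin{proof}
Let $S'$ be the total coordinate ring of $P$, and put $\Gamma(\cB)=\bigoplus_{\dd\ge0}H^0(\cB(\dd))$. Both $\Gamma(\cA)$ and $\Gamma(\cB)$ are generated in degree $0$ \cite[Thm.~1.4]{MS04}. The module $\Gamma(\cB)$ is $0$-regular and has no irrelevant torsion. Let $K$ be the kernel of the surjection $(S')^b\to\Gamma(\cB)$, and let $K'\supseteq K$ be the preimage of the image of $\Gamma(\cA)$.

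By Lemma~\ref{lem:koszul}, $K_\dd=S'_{\dd-\one}K_\one$ for $\dd\ge\one$. The same holds for $K'$, since $K'/K$ is generated in degree $0$. A basis of $K'_\one$ therefore defines a matrix $\varphi\colon S'(-\one)^a\to(S')^b$ with $(\coker\varphi)_\dd=Q_\dd$ for $\dd\ge\one$. In particular, $Q_\dd=0$ implies $Q_\ww=0$ for $\ww\ge\dd\ge\one$.

Let $z_0,\dots,z_{n_0}$ be the coordinates on $\P^{n_0}$. Define $M$ as the cokernel of the block column $F_1\to F_0$ with entries $z_0I_a,\dots,z_{n_0}I_a,\varphi$. Then $M$ has projective dimension at most $1$, and it is locally free away from $V(z_0,\dots,z_{n_0})$, which has codimension at least $2$. So $M$ is torsion-free.

Let $\dd\ge\one$ and $i\ge0$, and consider a twist $(w_0,\ww)\ge(0,\dd)-u$ with $u\in\N^{m+1}$ and $|u|=i$. By the K\"unneth formula, a line bundle $\O(v)$ has cohomology only in degree $\sum_{j\in J}n_j$, where $J=\{j:v_j\le-n_j-1\}$. Consider the three line bundles that occur in $\widetilde F_1(w_0,\ww)$ and $\widetilde F_0(w_0,\ww)$. For each of them, $j\in J$ with $j\ge1$ forces $u_j\ge n_j+1$. The condition $0\in J$ forces $u_0\ge n_0$, and for $\O(w_0,\ww-\one)$ it forces $u_0\ge n_0+1$.

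Hence $H^{i+1}(\widetilde F_1(w_0,\ww))=0$. For $i\ge1$ we also get $H^i(\widetilde F_0(w_0,\ww))=0$, unless $i=n_0$, $w_0=-n_0$, and $\ww\ge\dd$. Thus every group in the definition of $(0,\dd)$-regularity vanishes except possibly
\[ H^{n_0}(\widetilde M(-n_0,\ww))=\coker\big(\varphi\colon(S'_{\ww-\one})^a\to(S'_\ww)^b\big)=Q_\ww,\qquad\ww\ge\dd. \qedhere \]
\end{proof}

Fix an elliptic curve $E$ over $\mathbb Q$ with origin $o$ and a rational point $\eta$ of infinite order, for instance $y^2+y=x^3-x$ with $\eta=(0,0)$. A \emph{coordinate sum} on $E^N$ is a map $\ell\colon E^N\to E$ that adds the coordinates in a nonempty subset, with indicator vector $v_\ell$. Given coordinate sums $\ell_t$ and divisors $\Delta_t$ on $E$, we attach to $L=\O(\sum\ell_t^*\Delta_t)$ the symmetric matrix $\sum(\deg\Delta_t)v_{\ell_t}v_{\ell_t}^T$. This is the matrix of the Hermitian form of $L$ relative to the product polarization.

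The Riemann--Roch and index theorems \cite[\S16]{Mum70} say the following. The Euler characteristic $\chi(L)$ is the determinant of this matrix. If it is nonzero, then $H^i(L)\ne0$ exactly when $i$ is the number of negative eigenvalues. In particular $L$ has no higher cohomology if the matrix is positive definite. More generally, an ample line bundle on an abelian variety has no higher cohomology.

\subsection{Egyptian Fractions}
When all factors are lines, a single divisor gives a region that can be computed exactly.

\begin{theorem}\label{thm:egypt}
Let $X=(\P^1)^{m+1}$, and let $q\ge6$ be even. There is a module $M$ as in Proposition~\ref{prop:realize}, with $b=qm3^{m-1}$, such that $(0,\dd)\in\reg M$ if and only if $\dd\ge0$ and
\begin{equation}\label{eq:egypt}
\frac1{2d_1+3}+\dots+\frac1{2d_m+3}<\frac1q.
\end{equation}
Define $s_1=q$ and $s_{j+1}=s_j(s_j+1)$, so that $s_j\ge q^{2^{j-1}}$. Then $(0,\frac{s_1}2-1,\dots,\frac{s_m}2-1)$ is a minimal element of $\reg M$. If $m\ge2$, there are at least $s_{m-1}/2$ minimal elements.
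\end{theorem}
\begin{proof}
Let $\pi\colon E^m\to(\P^1)^m$ be the product of the double covers given by $|2o|$. Put $x_j=2d_j+3$ and $L_\dd=\boxtimes_j\O(x_jo)$, so that $L_\dd=L_0\otimes\pi^*\O(\dd)$. Let $D$ be the pullback of $q\cdot o$ under the sum of all coordinates. We take $\cA=\pi_*L_0$ and $\cB=\pi_*(L_0|_D)$, with the restriction map.

The matrix of $L_\dd(-D)$ is $\operatorname{diag}(x_j)-q\one\one^T$, with determinant
\[ x_1\cdots x_m\Big(1-q\sum 1/x_j\Big). \]
This integer is odd, so it is never zero. Suppose $\dd\ge-u$ with $|u|=i\ge1$. Then $x_j<0$ forces $u_j\ge2$, so fewer than $i$ of the $x_j$ are negative. Subtracting a matrix of rank one creates at most one more negative eigenvalue. Hence $H^i(L_\dd)=0=H^{i+1}(L_\dd(-D))$, and $\cA$ and $\cB$ are $0$-regular. It follows that $b=\chi(L_0)-\chi(L_0(-D))=qm3^{m-1}$.

For $\dd\ge0$ we have $Q_\dd=H^1(L_\dd(-D))$. This vanishes exactly when the determinant is positive, which is \eqref{eq:egypt}. Proposition~\ref{prop:realize} gives the first assertion for $\dd\ge\one$. Since $q\ge6$, every nonnegative solution of \eqref{eq:egypt} has all $d_j\ge2$. If $(0,\dd)$ is regular then so is $(0,\max(\dd,\one))$, so no other $\dd$ occur. By Theorem~\ref{thm:outer}, minimal solutions of \eqref{eq:egypt} give minimal elements of $\reg M$.

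Each $s_j$ is even, and $\frac1q-\sum_{j\le k}\frac1{s_j+1}=\frac1{s_{k+1}}$. Thus $x_j=s_j+1$ is a solution in which each coordinate is as small as possible given the previous ones, so it is minimal.

For the count, keep its first $m-2$ coordinates and put $s=s_{m-1}$. The inequality becomes $(x_{m-1}-s)(x_m-s)>s^2$, with both factors odd and positive. For each odd $t<s$, let $x_{m-1}-s=t$, and let $x_m-s$ be the least odd integer above $s^2/t$. Consecutive values of $s^2/t$ differ by more than $2$, so these $s/2$ solutions are all minimal.
\end{proof}

Example~\ref{ex:intro} is the case $m=5$ and $q=6$, where the $s_j+1$ are the Sylvester numbers $7,43,1807,\dots$.

\begin{remark}\label{rem:optimal}
The exponent in Proposition~\ref{prop:walk} is optimal. Let $M'$ be the image of $\Gamma(\cA)\to\Gamma(\cB)$ in the proof above, a module on $(\P^1)^m$. Its sheaf is $\cB$, whose support has dimension $p=m-1$. For $\dd\ge0$ we have $H^1_B(M')_\dd=Q_\dd$, so $M'$ is $\dd$-regular exactly when \eqref{eq:egypt} holds. With $\bb=0$ we can take $g=0$, and $s=\dim Q_0\le qm3^{m-1}$. The proposition bounds the minimal solutions by $O(q^{2^p})$, and one of them has a coordinate at least $q^{2^p}/2-1$.
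\end{remark}

\subsection{Arbitrary Products}
For factors of higher dimension we use a recursion. Each factor $\P^{n_k}$ will turn a divisor of degree $q_k$ on $E$ into one of degree $q_k^{n_k+1}$, while multiplying $h^0(\cB)$ only by a constant.

Let $A=E^{n_1}\times\dots\times E^{n_m}$ and $N=\dim A$. Let $\pi\colon A\to P$ be the product of the finite maps $E^{n_j}\to(\P^1)^{n_j}\to\P^{n_j}$, where the second arrow multiplies binary linear forms. For $\dd\in\Z^m$ put
\[ e_j=2d_j+2N+1,\qquad L_\dd=\boxtimes_j\,\O(e_jo)^{\boxtimes n_j}=L_0\otimes\pi^*\O(\dd). \]
If $\dd\ge-u$ with $u\in\N^m$ and $|u|\le N$, then $L_\dd$ is ample. Hence $\pi_*(L_0|_W)$ is $0$-regular for every translate $W$ of an abelian subvariety.

Let $A_k=E^{n_k}\times\dots\times E^{n_m}$, embedded in $A$ by setting the earlier coordinates to $o$. With $\dd$ understood, we write $H(\mathcal F)=H^0(A,\mathcal F\otimes L_\dd)$ and $H(W)=H(\O_W)$.

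\begin{defn}
A \emph{system} on $A_k$ is a pair of maps $\Phi\colon\cA\to\cB$ and $\Psi\colon\cA\to\O_{A_k}$, where $\cA$ and $\cB$ are finite direct sums of structure sheaves of translates of abelian subvarieties of $A$. Its \emph{cost} is $h^0(\cB\otimes L_0)$. In degree $\dd$, it is \emph{solvable} if $H(\Phi)$ is surjective, and its \emph{output} is $\Psi(\ker H(\Phi))\subseteq H(A_k)$.
\end{defn}

The system with $\cA=\O_{A_k}$, $\cB=0$, and $\Psi$ the identity has output $H(A_k)$. Systems can be combined as follows. Suppose that $(\Phi_i,\Psi_i)$ for $1\le i\le s$ are solvable systems on $A_k$ with outputs $V_i$. Let $\cB'$ be another direct sum as above, and take maps $\Phi'\colon\O_{A_k}^s\to\cB'$ and $\Psi'\colon\O_{A_k}^s\to\O_{A_{k'}}$. Then
\[ \Phi=\Big(\bigoplus\Phi_i,\ \Phi'\circ\bigoplus\Psi_i\Big),\qquad\Psi=\Psi'\circ\bigoplus\Psi_i \]
is a system on $A_{k'}$. It is solvable if and only if $\Phi'\colon\bigoplus V_i\to H(\cB')$ is surjective, and its output is the image under $\Psi'$ of the kernel of this map. We call this \emph{imposing the equations} $\Phi'=0$.

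Fix an even integer $\gamma\ge N+1$. Put $q_0=0$, $q_1=q$, and $q_{k+1}=q_k^{n_k+1}$, so that $q_m=q^\omega$. Call $\dd$ \emph{$k$-admissible} if
\[ e_j=\gamma q_j+1\ \text{ for } j<k,\qquad e_j>\gamma q_{k-1}\ \text{ for } j\ge k. \]
A \emph{progression of length $s$} is a set $\{(\alpha+\alpha't)\eta:0\le t<s\}\subset E$ with $\alpha,\alpha'\in\Z$ and $\alpha'\ne0$. For a coordinate sum $\ell$ on $A_k$ and a progression $\Delta$, let $I(\ell,\Delta)$ be the kernel of the restriction map
\[ \rho_{\ell,\Delta}\colon H(A_k)\to H(\ell^{-1}\Delta). \]

\begin{prop}\label{prop:recursion}
Let $1\le k\le m$. For every coordinate sum $\ell$ on $A_k$ and every progression $\Delta$ of length $q_k$, there is a system on $A_k$ of cost $O(q)$ with the following property. In each $k$-admissible degree its output is $I(\ell,\Delta)$, and it is solvable if and only if $\rho_{\ell,\Delta}$ is surjective.
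\end{prop}
\begin{proof}
For $k=1$, let $\Phi$ be the restriction $\O_A\to\O_{\ell^{-1}\Delta}$ and let $\Psi$ be the identity. The set $\ell^{-1}\Delta$ consists of $q$ disjoint translates of the abelian subvariety $\ker\ell$, so the cost is $O(q)$.

Assume the statement for some $k<m$. Put $p=n_k$, and write $A_k=E^p\times A_{k+1}$, with coordinates $x_1,\dots,x_p$ on $E^p$. Let $\ell$ be a coordinate sum on $A_{k+1}$, and let $\Delta=\{(\alpha+\alpha't)\eta\}$ have length $q_k^{p+1}$. The construction below does not depend on $\dd$, and we verify it in an arbitrary $(k+1)$-admissible degree.

Such a degree is $k$-admissible and has $e_j>(N+1)q_k$ for all $j\ge k$. For any coordinate sum $\ell'$ on $A_k$, the eigenvalues of $v_{\ell'}v_{\ell'}^T$ are at most $N$. So for any progressions $\Delta_0,\dots,\Delta_p$ of length $q_k$,
\begin{equation}\label{eq:acyclic}
\text{$L_\dd|_{A_k}$ minus any subset of $\ell'^*\Delta_0,\ x_1^*\Delta_1,\dots,x_p^*\Delta_p$ has no higher cohomology.}
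\end{equation}
In particular, all the systems on $A_k$ supplied by induction are solvable.

\emph{Step 1: isolating one section on $E^p$.} Let $\Theta=\{\eta,2\eta,\dots,\gamma q_k\eta\}$, and divide it into progressions $\Theta_1,\dots,\Theta_\gamma$ of length $q_k$. Since $|\Theta|=e_k-1$, restriction from $H^0(E,\O(e_ko))$ to $\Theta$ is surjective, and its kernel is spanned by one section $\theta$. The remaining zero of $\theta$ is a negative multiple of $\eta$, so $\theta(o)\ne0$.

Let $W_i=\{x_1=\dots=x_{i-1}=o\}\subseteq A_k$, so that $W_1=A_k$ and $W_{p+1}=A_{k+1}$. On elements $u\in H(A_k)$ and $v_{i,t}\in I(x_i,\Theta_t)$, impose the equations
\[ (u-v_{i,t})|_{W_i}=0\qquad(1\le i\le p,\ 1\le t\le\gamma), \]
and take $u$ as the output. By the K\"unneth formula, the quotient of $H(W_i)$ by the image of $I(x_i,\Theta_t)$ is $H(W_i\cap x_i^{-1}\Theta_t)$. So the new system is solvable if the restriction map
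\[ H(A_k)\to\bigoplus_{i=1}^pH(W_i\cap x_i^{-1}\Theta) \]
is surjective, and its output is the kernel of this map.

The first component is surjective with kernel $\theta(x_1)\otimes H(W_2)$. This kernel restricts isomorphically to $H(W_2)$ because $\theta(o)\ne0$. Repeating the argument on $W_2,\dots,W_p$, we see that the system is solvable with output
\[ U=\theta(x_1)\cdots\theta(x_p)\otimes H(A_{k+1}). \]

\emph{Step 2: multiplying the degrees.} With $t$ ranging over $0\le t<q_k$, define
\[ \Delta_i=\{(\alpha_i-\alpha'q_k^it)\eta\}\quad(1\le i\le p),\qquad\Delta_0=\{(\alpha+\alpha_1+\dots+\alpha_p+\alpha't)\eta\}. \]
Choose the integers $\alpha_i$ so that $\Delta_1,\dots,\Delta_p$ avoid the zeros of $\theta$. By uniqueness of expansions in base $q_k$, the map $(y_0,\dots,y_p)\mapsto y_0-y_1-\dots-y_p$ is a bijection $\Delta_0\times\dots\times\Delta_p\to\Delta$.

Let $\ell'=x_1+\dots+x_p+\ell$, and let $Z\subset A_k$ be the intersection of the divisors $\ell'^{-1}\Delta_0$ and $x_1^{-1}\Delta_1,\dots,x_p^{-1}\Delta_p$. It is the reduced disjoint union of the sets $\{(y_1,\dots,y_p)\}\times\ell^{-1}(y_0-y_1-\dots-y_p)$. Thus $Z$ is a complete intersection, and it projects isomorphically onto $\ell^{-1}\Delta\subset A_{k+1}$. By \eqref{eq:acyclic}, the Koszul resolution of $\O_Z\otimes L_\dd$ stays exact on global sections. Therefore
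\[ H(A_k)\big/\big(I(\ell',\Delta_0)+I(x_1,\Delta_1)+\dots+I(x_p,\Delta_p)\big)=H(Z). \]

On elements $u\in U$, $v_0\in I(\ell',\Delta_0)$, and $v_i\in I(x_i,\Delta_i)$, impose the equation $u=v_0+\dots+v_p$ in $H(A_k)$, and take $u|_{A_{k+1}}$ as the output. This system is solvable if and only if $U\to H(Z)$ is surjective, and its output is the restriction to $A_{k+1}$ of the kernel of that map. Since $\theta$ vanishes neither on $\Delta_1,\dots,\Delta_p$ nor at $o$, the map $U\to H(Z)$ is identified with $\rho_{\ell,\Delta}$, and the output is $I(\ell,\Delta)$.

We used $\gamma p+p+1$ systems from the induction hypothesis. We also added $\gamma p+1$ summands to $\cB$, each of the form $\O_{W_i}$. The cost is therefore $O(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:recursion} with $k=m$, with $\ell$ a single coordinate of $A_m$, and with any progression $\Delta$ of length $q_m=q^\omega$. Then apply Proposition~\ref{prop:realize} to $\pi_*(\Phi\otimes L_0)$. We obtain a module $M$ with a resolution of the required shape and of total rank $O(q)$. For $\dd\ge\one$, it is $(0,\dd)$-regular exactly when the system is solvable in degree $\dd$.

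Define $\dd'\in\Z^{m-1}$ by $e_j=\gamma q_j+1$. For large $q$ we have $\dd'\ge\one$. By the K\"unneth formula, $\rho_{\ell,\Delta}$ is surjective if $e_m>q_m$ and is not surjective if $e_m<q_m$. Hence $(0,\dd',t)\in\reg M$ for $t\gg0$.

On the other hand, let $t_0$ be the largest integer with $2t_0+2N+1<q_m$. For large $q$, the degree $(\dd',t_0)$ is $m$-admissible and $t_0\ge q^\omega/3$. So $(0,\dd',t_0)\notin\reg M$. By Theorem~\ref{thm:outer} there is a minimal element of $\reg M$ below $(0,\dd',t)$, and its last coordinate must exceed $t_0$.
\end{proof}

Two questions remain. We do not know the optimal exponent of $\beta$ on a given toric variety that is not a product of projective spaces. We also do not know whether the exponent of $\delta$ in Theorem~\ref{thm:upper} is attained.

\end{document}
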